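# Denominator identities and cohomology: $\widehat{\mathfrak{spo}}(2m,N)$ and the affine Lie superalgebras of zero dual Coxeter number

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Kac–Wakimoto identity for $\triangle(q)^{2m(2m+1)}$ computes the Euler characteristic of a subalgebra of $\widehat{\mathfrak{spo}}(2m,2m+1)$. We determine the individual cohomology groups, for $\widehat{\mathfrak{spo}}(2m,N)$ with arbitrary $N$ and for the Borel nilradicals of all affine Lie superalgebras. The main point is that the dual Coxeter number may vanish. In that case multiplicities are unbounded, and classes can cancel in the denominator identity. The identities of Milne and Zagier also follow.

## 1. Introduction

The denominator identity of a semisimple Lie algebra computes an Euler characteristic. Kostant [Ko] showed that each of its terms comes from one cohomology class of a maximal nilpotent subalgebra. Garland and Lepowsky [GL] did the same for the Macdonald identities.

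For a Lie superalgebra $\mathfrak g=\mathfrak g_{\bar0}\oplus\mathfrak g_{\bar1}$, put
$$\mathfrak u(\mathfrak g)=\bigoplus_{n\ge1}\mathfrak g_{\bar n}\,t^{n/2},$$
where the $n$-th summand has weight $n$. Let $H^k(\mathfrak u(\mathfrak g))_d$ be the weight $d$ part of its cohomology with trivial coefficients. Then
$$\sum_{k,d}(-1)^{k+d}\dim H^k(\mathfrak u(\mathfrak g))_d\,q^d=\prod_{n\ge1}\frac{(1-q^{2n})^{\dim\mathfrak g_{\bar0}}}{(1-q^{2n-1})^{\dim\mathfrak g_{\bar1}}}.\tag{1.1}$$
For $\mathfrak g=\mathfrak{spo}(2m,2m+1)$, the product is a power of $\triangle(q)=\sum_{n\ge0}q^{n(n+1)/2}$. Kac and Wakimoto [KW, Conjecture 5.1] predicted the following expansion, and Matsusaka and Suzuki gave two proofs.

**Theorem 1.1** ([KW], [MS1]). *Put*
$$D(x,y)=\frac{2^m\prod_jx_jy_j\prod_{i<j}(x_i^2-x_j^2)(y_i^2-y_j^2)}{\big(\prod_{j=1}^m(2j-1)!\big)^2},\qquad Q(x,y)=\sum_{j=1}^m(x_j^2-y_j^2)-\frac{m(2m+1)}4 .$$
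*Then, summing over $x_j\in\mathbb Z$ and $y_j\in\frac12+\mathbb Z$ with $x_j>y_j>0$,*
$$\triangle(q)^{2m(2m+1)}=\frac1{m!}\sum(-1)^{\sum_j(x_j-y_j-1/2)}D(x,y)\,q^{Q(x,y)}.$$

**Our first aim is to replace this alternating sum by a formula for each cohomology group, and $2m+1$ by any $N$.** For a classical group $G$, the modification rule of Section 2.2 attaches to a partition $\kappa$ an integer $\iota_G(\kappa)$ and a representation $V_G(\kappa)$, which is irreducible or zero.

**Theorem 1.2.** *For all $m,N\ge1$,*
$$H^k(\mathfrak u(\mathfrak{spo}(2m,N)))_d\cong\bigoplus_{\kappa}V_{\mathrm{Sp}(2m)}(\kappa)\otimes V_{\mathrm O(N)}(\kappa),$$
*where $\kappa$ runs over the partitions of $d$ with $\iota_{\mathrm{Sp}(2m)}(\kappa)+\iota_{\mathrm O(N)}(\kappa)=d-k$.*

Theorem 1.1 is the Euler characteristic of the case $N=2m+1$.

When the dual Coxeter number $h^\vee$ is nonzero, the Casimir operator allows each irreducible $\mathfrak g_{\bar0}$-module in only one weight $d$. This constraint disappears when $h^\vee=0$, for instance when $N=2m+2$. **Our second and principal aim is to treat all the algebras with $h^\vee=0$, including the strange series.** Several cases have a common closed form. Let $\mathfrak{sq}(n)$ be the kernel of the odd trace on $\mathfrak q(n)$. For a partition $\lambda$ with at most $m$ parts, define $\epsilon$ and $V_\lambda$ as follows.

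| $\mathfrak g$ | $\epsilon$ | $V_\lambda$ |
|---|---|---|
| $\mathfrak{spo}(2m,2m+2)$ | $1$ | $V_{\mathrm{Sp}(2m)}(\lambda)\otimes V_{\mathrm O(2m+2)}(\lambda)$ |
| $\mathfrak{sq}(2m+1)$ | $1$ | $V_{\mathrm{GL}(2m+1)}(\lambda,\lambda)$ |
| $\mathfrak{sq}(2m)$ | $0$ | $V_{\mathrm{GL}(2m)}(\lambda,\lambda)$ |
| $D(2,1;\alpha)$, $\alpha\ne0,-1$, with $m=1$ | $1$ | $(S^{\lambda_1}\mathbb C^2)^{\otimes3}$ |

**Theorem 1.3.** *Put $x_j=\lambda_j+m-j+\frac{1+\epsilon}2$ and $n_\lambda(a)=\#\{j\mid x_j<a\}$. For each $\mathfrak g$ in the table,*
$$\sum_{k,d}[H^k(\mathfrak u(\mathfrak g))_d]\,z^kq^d=\sum_\lambda[V_\lambda]\,(zq)^{|\lambda|}\prod_{\substack{a\in\frac{1+\epsilon}2+\mathbb Z_{\ge0}\\ a\ne x_1,\dots,x_m}}\big(1+z^{2n_\lambda(a)+\epsilon}q^{2a}\big).$$

Set $z=-1$ and replace $q$ by $-q$. Then (1.1) gives
$$\triangle(q)^{4m(m+\epsilon)}=\sum_\lambda\frac{\dim V_\lambda\cdot q^{|\lambda|}}{\prod_j(1-q^{2x_j})}.$$
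These are the identities of Milne [Mi] and Zagier [Z]; see also [MS2]. Theorem 1.3 contains more than any Euler characteristic can. For example, for $\mathfrak{spo}(2,4)$ the trivial module occurs in weight $10$ in degrees $3$ and $6$, and the two classes cancel.

More generally, Theorem 3.1, Proposition 5.2 and Theorem 5.3 give the cohomology of every Borel nilradical of every affine Lie superalgebra. By this we mean the symmetrizable algebras of [vdL], twisted or not, and $\mathfrak q(n)^{(2)}$. Types $A$ and $Q$ are realized by $\mathfrak{sl}$ and $\mathfrak{sq}$. We do not treat the variants of $\mathfrak{sl}(n,n)$ and $\mathfrak{sq}(n)$ obtained by dividing by the scalars or dropping the trace condition.

The denominator identities themselves were proved by Gorelik [G], Gorelik–Reif [GR], Reif [R] and Zagier [Z]. Cohomology for other classes of Lie superalgebras is studied in [CKW] and [Co]. We know of no published computation in all degrees for $h^\vee=0$.

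For the classical series, we combine the stable method of Loday–Quillen and Tsygan [LQ], which Hanlon [H] applied to the Macdonald conjectures, with the specialization theory of Sam, Snowden and Weyman [SS, SSW]. The family $D(2,1;\alpha)$ needs a different argument.

Section 2 fixes notation, and Section 3 treats the classical series. Section 4 makes the answer explicit and recovers Theorem 1.1. Section 5 treats the exceptional algebras.

## 2. Classical loop superalgebras and Littlewood complexes

Throughout, $C^\bullet(\mathfrak a)=\Lambda(\mathfrak a_{\bar0}^*)\otimes S(\mathfrak a_{\bar1}^*)$ is the Chevalley–Eilenberg complex on the graded dual, with differential $\partial$. A cochain has weight $\mu$ if it is supported on chains of weight $\mu$.

### 2.1. The algebras

Fix $r\ge1$. Let $W=\bigoplus_{i\in\mathbb Z}W_i\ne0$, where each $W_i$ is finite-dimensional, possibly zero, and is declared either even or odd. We equip $W$ with one of two structures.

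- **Type I.** An even or odd automorphism $\sigma$ with $\sigma W_i=W_{i+r}$. Let $\mathfrak L_n$ be the space of operators of degree $n$ that supercommute with $\sigma$. Put $p=r$, and let $\Gamma$ be the group of translations of $\mathbb Z$ by $r\mathbb Z$.
- **Type II.** Two even nondegenerate forms $B_0,B_r$, each supersymmetric or super-antisymmetric, where $B_a$ pairs $W_i$ with $W_{2a-i}$. Let $\mathfrak L_n$ be the space of operators of degree $n$ that are skew for both forms. They commute with the operator $\sigma$ of degree $p=2r$ defined by $B_r(\sigma v,w)=B_0(v,w)$. Let $\Gamma$ be generated by the reflections of $\mathbb Z$ in $0$ and $r$.

The group $G=\prod_iG_i$ acts on $\mathfrak L=\bigoplus_n\mathfrak L_n$. In type I, $i\in\mathbb Z/r\mathbb Z$ and $G_i=\mathrm{GL}(W_i)$. In type II, $0\le i\le r$, the groups $G_0,G_r$ are orthogonal or symplectic, and the others are $\mathrm{GL}(W_i)$.

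For $j\ge1$ and $X\in\mathfrak L_{jp}$, let $\mathrm{tr}_j(X)$ be the supertrace of $\sigma^{-j}X$ on $W_1\oplus\dots\oplus W_{jp}$. This is a character of $\mathfrak L$. Conjugating by $\sigma$, or taking adjoints, determines the set $J=\{j\mid\mathrm{tr}_j\ne0\}$, which does not depend on the dimensions.

| structure | $\mathfrak L$ | $J$ |
|---|---|---|
| I, $\sigma$ even | loop algebra of $\mathfrak{gl}$ | all $j$ |
| I, $\sigma$ odd | twisted loop algebra of $\mathfrak q$ | odd $j$ |
| II, equal symmetries | loop algebra of $\mathfrak{spo}$, possibly twisted | empty |
| II, opposite symmetries | twisted loop algebra of $\mathfrak{gl}$ | odd $j$ |

**Definition 2.1.** Let $\tilde{\mathfrak u}=\bigoplus_{n\ge1}\mathfrak L_n$, graded by $n$. Let $\mathfrak u\subset\tilde{\mathfrak u}$ be the common kernel of the $\mathrm{tr}_j$.

With alternating parities, we obtain $\mathfrak u(\mathfrak{spo}(2m,N))$ from type II with $r=1$. We obtain $\mathfrak u(\mathfrak{sq}(n))$ and $\mathfrak u(\mathfrak{sl}(m,n))$ from type I with $r=1$ and $r=2$.

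Every Borel nilradical in the classical series also has this form. Indeed, a generic functional defining the positive roots orders the weight lines of the natural loop module. We number these lines consecutively. In type II, we insert a zero space at each centre of reflection that carries no line.

### 2.2. Littlewood complexes

A *label* is a partition for $\mathrm{Sp}$ and $\mathrm O$, and a pair of partitions for $\mathrm{GL}$. A *strip* of a partition is a nonempty border strip that starts at the first box of the last row and whose removal leaves a partition. We write $c$ for its number of columns. The *modification rule* starts with $\iota=0$ and repeats the following step.

- For $\mathrm{Sp}(2m)$: while $\ell(\kappa)>m$, remove the strip of length $2\ell(\kappa)-2m-2$ and add $c$ to $\iota$.
- For $\mathrm O(N)$: while $2\ell(\kappa)>N$, remove the strip of length $2\ell(\kappa)-N$ and add $c-1$.
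- For $\mathrm{GL}(n)$: while $\ell(\kappa)+\ell(\eta)>n$, remove strips of length $\ell(\kappa)+\ell(\eta)-n-1$ from both $\kappa$ and $\eta$, and add $c+c'-1$.

If a required strip does not exist, put $V_G=0$ and $\iota_G=\infty$. Otherwise the label *survives*, $\iota_G$ is the final value of $\iota$, and $V_G$ is the irreducible representation with the final label. For $\mathrm O(N)$ it is twisted by the determinant once for each strip. For $\mathrm{GL}(n)$, a final label $(\kappa,\eta)$ means the highest weight $(\kappa_1,\kappa_2,\dots,-\eta_2,-\eta_1)$.

The *Littlewood complex* $L^\kappa_\bullet$ of a symplectic space $U$ is the multiplicity space of $S_\kappa E$ in the Koszul complex $S(E\otimes U)\otimes\Lambda^\bullet(\Lambda^2E)$, for $\dim E$ large. For an orthogonal space, replace $\Lambda^2E$ by $S^2E$. For $\mathrm{GL}(U)$, use $S_\kappa E\otimes S_\eta F$ in $S(E\otimes U\oplus F\otimes U^*)\otimes\Lambda^\bullet(E\otimes F)$.

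**Theorem 2.2** (Sam–Snowden–Weyman [SSW]). *For each of the three kinds of group and every label $\kappa$, the homology $H_i(L^\kappa_\bullet)$ is $V_G(\kappa)$ if $i=\iota_G(\kappa)$, and is zero otherwise.*

## 3. Cohomology for the classical series

Let $\kappa^1,\dots,\kappa^r$ be partitions. Put $\tilde\kappa^i=\kappa^i$ if $W_{i-1}$ and $W_i$ have opposite parities, and let $\tilde\kappa^i$ be the transpose otherwise. Give each general linear group $G_i$ the label $\Lambda^i=(\kappa^{i+1},\tilde\kappa^i)$, with indices modulo $r$ in type I. In type II, put $\Lambda^0=\kappa^1$ and $\Lambda^r=\tilde\kappa^r$.

**Theorem 3.1.** *As a $G$-module,*
$$H^k(\mathfrak u)_d\cong\bigoplus\ \bigotimes_iV_{G_i}(\Lambda^i),$$
*where the sum is over $(\kappa^1,\dots,\kappa^r)$ with $\sum_i|\kappa^i|=d$ and $\sum_i\iota_{G_i}(\Lambda^i)=d-k$.*

Theorem 1.2 is a special case. For the proof, we fix $d$ and let the dimensions of the $W_i$ vary.

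### 3.1. Universal complexes

A *tensor space* is a tensor product of copies of the $W_i$ and $W_i^*$. Its *size* is the number of factors. Let $\mathcal U$ be the category of formal direct summands of finite sums of tensor spaces of size at most $2d$. Its morphisms are linear combinations of diagrams that permute factors and insert canonical tensors. These tensors are the identity in $W_i\otimes W_i^*$ and, for orthogonal or symplectic $G_i$, the inverse form in $W_i\otimes W_i$; in the latter case we identify $W_i^*$ with $W_i$.

This is a version of the upward Brauer category of [SS]. No dimension enters the composition law, so $\mathcal U$ can be evaluated at any dimensions.

Every object is a direct sum of products $S_\Lambda$ of Schur functors. We have $\mathrm{End}(S_\Lambda)=\mathbb C$, and a nonzero morphism between distinct $S_\Lambda$ increases the size. Let $V_\Lambda$ be the traceless part of $S_\Lambda$. For large dimensions, Weyl's decomposition of tensors into traceless parts says that restriction is an isomorphism
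$$\mathrm{Hom}_{\mathcal U}(S_\Lambda,T)\cong\mathrm{Hom}_G(V_\Lambda,T).\tag{3.1}$$
We call the cohomology of a complex in $\mathcal U$ at large dimensions its *stable cohomology*.

**Lemma 3.2.** *Let $P,P'$ be bounded complexes in $\mathcal U$ in degrees $\le d$. Suppose that their stable cohomologies are isomorphic, lie in degree $d$, and involve only $V_\Lambda$ of size $2d$. Then $P$ and $P'$ are homotopy equivalent.*

*Proof.* Put $S=\bigoplus_\Lambda S_\Lambda$. The functor $\mathrm{Hom}_{\mathcal U}(S,-)$ identifies $\mathcal U$ with the finitely generated projective modules over the finite-dimensional algebra $\mathrm{End}(S)$. By (3.1), $P$ and $P'$ become projective resolutions of two modules with the same composition factors, all of size $2d$. The radical of $\mathrm{End}(S)$ changes the size, so it kills both modules. Hence they are semisimple and isomorphic, and their resolutions are homotopy equivalent. ∎

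### 3.2. Stable cohomology

Let $X_{ji}\colon W_i\to W_j$, for $i<j$, be the blocks of the tautological matrix of $1$-cochains on $\tilde{\mathfrak u}$. The algebra $C^\bullet(\tilde{\mathfrak u})$ is generated by their entries, subject only to the identifications, with signs, given by $\Gamma$. We have
$$\partial X_{ji}=\sum_{i<l<j}\pm X_{jl}X_{li}.\tag{3.2}$$

For $j\in J$, adjoin a free generator $\zeta_j$ of degree $0$, with the weight and parity of $\mathrm{tr}_j$, and put $\partial\zeta_j=\mathrm{tr}_j$. Call the resulting complex $\tilde C$. Filtering by the number of generators shows that $\tilde C\to C^\bullet(\mathfrak u)$ is a quasi-isomorphism. The differential (3.2) inserts the canonical tensor of $W_l$, so the weight $d$ part $\tilde C_d$ is a complex in $\mathcal U$.

**Lemma 3.3.** *The stable cohomology of $\tilde C_d$ lies in degree $d$ and involves only $V_\Lambda$ of size $2d$.*

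*Proof.* We compute the cohomology of $\mathrm{Hom}_{\mathcal U}(T,\tilde C_d)$ for a tensor space $T$. A diagram attaches some matrix indices of a monomial in the $X_{ji}$ to the factors of $T$, and sums over the remaining indices in pairs. Follow these pairs, moving each successive letter by $\Gamma$. The monomial then splits into two kinds of words:

- *open words* $X_{i_ki_{k-1}}\cdots X_{i_1i_0}$ with $i_0<\dots<i_k$, each joining two factors of $T$;
- *closed words* $\mathrm{str}(\sigma^{-j}X_{i_ki_{k-1}}\cdots X_{i_1i_0})$ with $i_k-i_0=jp$.

The only relations come from $\Gamma$, the cyclicity of the trace and graded commutativity. The differential acts on one word at a time. By the Künneth formula and the exactness of coinvariants under finite groups, it suffices to consider a single word.

Open words from $i$ to $j$ correspond to subsets of $\{i+1,\dots,j-1\}$, and $\partial$ inserts a point in all possible ways, with signs. If $j-i\ge2$, fix an interior point. Separating the subsets that contain it from the others exhibits the complex as the cone of an isomorphism. So only the words $X_{i+1,i}$ contribute.

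Before taking $\Gamma$-coinvariants, closed words of weight $jp$ correspond to nonempty subsets of $\mathbb Z/jp\mathbb Z$. The same argument leaves a single class, in degree $1$, represented by $\mathrm{tr}_j$. It is nonzero in the coinvariants exactly when $j\in J$, and then it is killed by $\zeta_j$.

Thus the cohomology is spanned by products of $d$ open words $X_{i+1,i}$. These have degree $d$ and require $T$ to have size $2d$. ∎

*Proof of Theorem 3.1.* Constituents of size $2d$ occur in $\tilde C_d$ only in degree $d$. That term is the degree $d$ part of the algebra generated by $\bigoplus_{i=1}^rW_{i-1}\otimes W_i^*$. The $i$-th summand generates a symmetric algebra if the two parities differ, and an exterior algebra otherwise. By the Cauchy formulas, the term equals
$$\bigoplus_{\sum|\kappa^i|=d}\ \bigotimes_{i=1}^rS_{\kappa^i}W_{i-1}\otimes S_{\tilde\kappa^i}W_i^*.$$
By Lemma 3.3, the stable cohomology is its traceless part, namely $\bigoplus\bigotimes_iV_{G_i}(\Lambda^i)$.

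Now consider $P'=\bigoplus\bigotimes_iL_\bullet^{\Lambda^i}$, with homological degree $j$ placed in cohomological degree $d-j$. It is a complex in $\mathcal U$, and by Theorem 2.2 it has the same stable cohomology. By Lemma 3.2 it is homotopy equivalent to $\tilde C_d$. Evaluate this equivalence at the given dimensions and apply Theorem 2.2 again. ∎

## 4. Sums of triangular numbers

Fix $e\in\frac12\mathbb Z$. Call the numbers $\kappa_j+e-j$, $j\ge1$, the *beads* of $\kappa$, and call the other elements of $e+\mathbb Z$ *holes*. We take $e=m+1$ for $\mathrm{Sp}(2m)$, $e=N/2$ for $\mathrm O(N)$, and $e=(n+1)/2$ for the label $(\kappa,\kappa)$ of $\mathrm{GL}(n)$.

**Lemma 4.1.** *If $0$ is a hole, the label does not survive for $\mathrm{Sp}$ or $\mathrm{GL}$. If $0$ is not a hole, the label survives if and only if $a$ and $-a$ are never both holes.*

*In the latter case, the positive beads of the final partition form the set $S=\{a>0\mid a\text{ and }-a\text{ are beads}\}$. Each negative hole $-a$ accounts for a strip with $2a$ boxes and*
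$$c=\lceil a\rceil-\#\{x\in S\mid x<a\}.$$

*Proof.* The smallest hole is $-a$ with $a=\ell(\kappa)-e$, and the rule asks for a strip of length $2a$. For $a>0$, this strip exists exactly when $a$ is a bead. Its removal moves that bead to $-a$, and $c-1$ is the number of holes strictly between $-a$ and $a$. In a surviving label, each $l\in e+\mathbb Z$ with $0<l<a$ and $l\notin S$ supplies one such hole. ∎

### 4.1. The case $N=2m+1$

**Corollary 4.2.** *The module $H^\bullet(\mathfrak u(\mathfrak{spo}(2m,2m+1)))$ has one irreducible summand for each sequence $x_1>y_1>\dots>x_m>y_m>0$ with $x_j\in\mathbb Z$ and $y_j\in\frac12+\mathbb Z$. Its highest weights are $\lambda_j=x_j-(m+1-j)$ and $\mu_j=y_j-(m+\frac12-j)$. Its weight is $Q(x,y)$, and its degree is*
$$|\lambda|+\sum_j(2m-2j+1)(\lambda_j-\mu_j).$$

*Proof.* Use the beads for $e=m+1$. The orthogonal beads are obtained by subtracting $\frac12$. By Lemma 4.1, $\kappa$ survives both rules exactly when the sequence $0,1,-1,2,-2,\dots$ begins with a bead and has no two consecutive holes.

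Number its consecutive pairs $\frac12,1,\frac32,\dots$. The pairs consisting of two beads give the $x_j$ (integers) and the $y_j$ (half-integers). Beads and holes alternate elsewhere, so the two kinds of pairs alternate, starting with a half-integer. Conversely, each interlacing sequence determines one $\kappa$.

The negative holes are the $-a$ with $y_j<a<x_j$ for some $j$. There are $\lambda_j-\mu_j$ of them for each $j$. Each adds $2a$ to $|\kappa|-|\lambda|$, and summing gives $|\kappa|=Q(x,y)$. Each also adds $a-(m-j)$ to $\iota_{\mathrm{Sp}}$ and $a-(m-j+1)$ to $\iota_{\mathrm O}$. Theorem 1.2 now gives the degree. ∎

*Proof of Theorem 1.1.* The summand above has dimension $D(x,y)$ by Weyl's formula, and $k+d\equiv\sum_j(x_j-y_j-\frac12)\pmod 2$. On the other hand, sort the $x_j$ and the $y_j$ in Theorem 1.1 decreasingly. Since $D$ is alternating in each set of variables, the factor $1/m!$ is replaced by $\det(\mathbf 1_{x_i>y_j})$. This determinant is $1$ for interlacing sequences. Otherwise it has a zero row or two equal rows. Now apply (1.1). ∎

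### 4.2. Zero dual Coxeter number

*Proof of Theorem 1.3 for $\mathfrak{spo}$ and $\mathfrak{sq}$.* For $\mathfrak{spo}(2m,2m+2)$, both rules use $e=m+1$ and remove the same strips. For $\mathfrak{sq}(2m+\epsilon)$, the label is $(\kappa,\kappa)$ and $e=m+\frac{1+\epsilon}2$. In all cases each step adds $2c-1$ to the total $\iota$.

By Lemma 4.1, a surviving $\kappa$ is given by $S=\{x_1,\dots,x_m\}$ and an arbitrary finite set of negative holes $-a$ with $a\notin S$. It contributes $V_\lambda$. With no negative holes, $k=d=|\lambda|$. Each negative hole adds $2a$ to $d$, and adds $2a-(2c-1)=2n_\lambda(a)+\epsilon$ to $k$. ∎

## 5. The exceptional affine Lie superalgebras

### 5.1. Crossing a wall

Let $\mathfrak g$ be $F(4)$, $G(3)$ or $D(2,1;\alpha)$, with Cartan subalgebra $\mathfrak h$. Its parity automorphism is inner, so its loop algebra is isomorphic to $\mathfrak L=\bigoplus_{n\in\mathbb Z}\mathfrak g_{\bar n}t^{n/2}$. Let $\delta$ be the weight of $t$.

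Roots are affine functions on the space $\mathcal A$ of derivations $t\partial_t+h$, where all roots of $\mathfrak g$ are real on $h\in\mathfrak h$. Their zero sets cut $\mathcal A$ into alcoves. An alcove $A$ defines a Borel nilradical $\mathfrak n_A$. Its simple roots define the walls of $A$, and $\delta$ is a combination of them with positive coefficients.

We use the standard Weyl vectors $\rho_A$ (see [KW], [Mu]). They satisfy $(\rho_A,\delta)=h^\vee$, and $2(\rho_A,\gamma)=(\gamma,\gamma)$ for simple $\gamma$. Across the wall of $\gamma$, they change by $+\gamma$ if $\gamma$ is isotropic and by $-\gamma$ otherwise.

Let $E^k(A,\nu)$ be the part of $H^k(\mathfrak n_A)$ of weight $\rho_A-\nu$. It is the $k$-th Ext group from the Verma module of highest weight $\nu-\rho_A$ to $\mathbb C$. As in [GL], the Casimir operator therefore gives
$$E(A,\nu)\ne0\ \Longrightarrow\ (\nu,\nu)=(\rho_A,\rho_A).\tag{5.1}$$
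This also holds for $\widehat{\mathfrak{sl}}(2,1)$. The next lemma is the usual reflection argument of Bott–Borel–Weil theory; compare [Co].

**Lemma 5.1.** *Let $A'$ be the neighbour of $A$ across the wall of a simple root $\gamma$ of $A$.*

1. *If $\gamma$ is isotropic and $(\nu,\gamma)\ne0$, then $E^k(A,\nu)\cong E^k(A',\nu)$.*
2. *If $\gamma$ is not isotropic, put $n=2(\nu,\gamma)/(\gamma,\gamma)$. Both $E(A,\nu)$ and $E(A',\nu)$ vanish unless $n$ is a nonzero integer, and then $E^k(A,\nu)\cong E^{k+\operatorname{sgn}n}(A',\nu)$.*

*Proof.* Let $\mathfrak p=\mathfrak l\ltimes\mathfrak v$ be the sum of the two Borel subalgebras, where $\mathfrak v=\mathfrak n_A\cap\mathfrak n_{A'}$.

(1) Coinduce the characters $\rho_A-\nu$ and $\rho_{A'}-\nu$ from the respective Borel subalgebras to $\mathfrak p$. Up to parity, both give the same simple two-dimensional module. By Shapiro's lemma, restriction identifies the cohomology of $\mathfrak p$ in this module, relative to the Cartan subalgebra, with both groups.

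(2) Here $[\mathfrak l,\mathfrak l]$ is $\mathfrak{sl}(2)$ or $\mathfrak{osp}(1,2)$, so the chain complex of $\mathfrak v$ is semisimple over $\mathfrak l$. The enveloping algebra of $\mathfrak n_A/\mathfrak v$ is $\mathbb C[e_\gamma]$. Hence $H_\bullet(\mathfrak n_A)$ consists of the cokernel of $e_\gamma$ on $H_\bullet(\mathfrak v)$ and its kernel, shifted up by one degree. The same holds for $A'$ and $e_{-\gamma}$.

A simple summand of $H_j(\mathfrak v)$ with lowest weight $\mu$ and highest weight $\mu'$ thus contributes in two places:

- at $\nu=\rho_A-\mu$, where $n\ge1$, in degree $j$ for $A$ and $j+1$ for $A'$;
- at $\nu=\rho_{A'}-\mu'$, where $n\le-1$, in degree $j+1$ for $A$ and $j$ for $A'$. ∎

### 5.2. $F(4)$ and $G(3)$

These two algebras have $h^\vee\ne0$ and are included only to complete the list. Normalize the form so that $h^\vee>0$.

**Proposition 5.2.** *For $F(4)$ and $G(3)$, a basis of $H^\bullet(\mathfrak n_A)$ is indexed by the alcoves $B$ that have no simple root of negative norm and whose isotropic simple roots are positive on $A$. The class of $B$ has weight $\rho_A-\rho_B$. Its degree is the number of hyperplanes separating $A$ from $B$, each counted with the sign of the norm of its root.*

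*Proof.* Suppose $E(A,\nu)\ne0$, and regard $\phi=(\nu,\cdot)/h^\vee$ as a point of $\mathcal A$. Let $B$ be the alcove that has $\phi$ in its closure and lies on the same side as $A$ of every hyperplane through $\phi$. By Lemma 5.1, $E(B,\nu)\cong E(A,\nu)$ up to a shift.

For each simple root $\gamma$ of $B$ we have $(\nu,\gamma)\ge0$. Lemma 5.1(2) improves this to $(\nu,\gamma)\ge|(\gamma,\gamma)|/2\ge(\rho_B,\gamma)$. Since $(\nu-\rho_B,\delta)=0$, equality holds throughout. So $\nu-\rho_B\in\mathbb R\delta$, and (5.1) forces $\nu=\rho_B$. Hence $B$ is as stated, and $E(B,\nu)=\mathbb C$ in degree $0$.

Conversely, for $B$ as stated, this construction applied to $\rho_B$ returns $B$. Lemma 5.1 gives the degree. ∎

### 5.3. $D(2,1;\alpha)$

Here $\mathfrak g_{\bar0}=\mathfrak{sl}(2)^3$. The even roots are $\pm2\varepsilon_i$ and the odd roots are $\pm\varepsilon_1\pm\varepsilon_2\pm\varepsilon_3$. The $\varepsilon_i$ are orthogonal, with nonzero norms of sum zero. Put $\theta=\varepsilon_1+\varepsilon_2+\varepsilon_3$.

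In the coordinates $a_i=\varepsilon_i(h)$, the hyperplanes are $2a_i\in\mathbb Z$ and $a_1\pm a_2\pm a_3\in\frac12+\mathbb Z$. The cube $(0,\frac12)^3$ splits into four corner tetrahedra and a central one, $A_1$. Let $A_0$ be the corner at the origin. It is separated from $A_1$ by the wall of $\beta=\frac\delta2-\theta$. We take $\rho_{A_0}=\theta$.

Sign changes and integer translations of the $a_i$ come from automorphisms of $\mathfrak L$. The translation $a_i\mapsto a_i-1$ adds $\nu_i\delta$ to a weight $\nu$ with $\varepsilon_i$-coefficient $\nu_i$. The $\rho_A$ are equivariant under these maps. For instance, the roots crossed by $A_0$ under this translation change $\rho$ by $-(4\varepsilon_i+\delta)+(4\varepsilon_i+2\delta)=\delta$. Hence the groups $E(A,\nu)$ are equivariant too.

For $\mu\in\mathfrak h^*$ and $c\ge0$, put
$$P(A,\mu)=\sum_{k,d}\dim E^k(A,\mu-\tfrac d2\delta)\,z^kq^d,\qquad \Pi_c=\prod_{k=1}^c(1+zq^{2k})\prod_{k\ge c+2}(1+z^3q^{2k}).$$

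**Theorem 5.3.** *For every $\alpha\ne0,-1$ and every alcove $A$, the following hold.*

1. *$P(A,\mu)=0$ unless $\mu$ is an integer multiple of an odd root.*
2. *Let $(a_1,a_2,a_3)\in A$, and let $j$ be the integer nearest to $a_1+a_2+a_3$. For $c\ge0$,*
$$P(A,(c+1)\theta)=z^{2j-\sum_i\lfloor2a_i\rfloor}\,q^{2j(c+1)}\,(zq)^c\,\Pi_c.$$
*The other odd roots are obtained by sign changes.*
3. *$P(A,0)=0$ unless all simple roots of $A$ are isotropic. In that case $\rho_A\in\mathbb Q\delta$, and $H^\bullet(\mathfrak n_A)^{\mathfrak h}$ is an exterior algebra on classes of degree $3$ and weights $\delta,2\delta,3\delta,\dots$.*

By Kostant's theorem for $\mathfrak g_{\bar0}$, the series $P(A_0,\lambda+\theta)$ records the multiplicities of the highest weight $\lambda$ in $H^\bullet(\mathfrak u(\mathfrak g))$. So Theorem 5.3 contains the last case of Theorem 1.3.

*Proof of (1), and reduction of (2).* Suppose $P(A,\mu)\ne0$. Then $\mu$ has integer coordinates, and it is isotropic by (5.1). If $\mu$ is orthogonal to an odd root, it is proportional to that root, since the form is nondegenerate of rank three.

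Otherwise, Lemma 5.1 shows that the total dimension of $E(A,\mu+n\delta)$ is independent of $A$. Translations then make it periodic in $n$. It vanishes for large $n$, which is a contradiction.

The only roots of $\mathfrak g$ orthogonal to $\theta$ are $\pm\theta$. Lemma 5.1 therefore applies to every wall inside the slab $|a_1+a_2+a_3-j|<\frac12$. This slab contains the translate of $A_0$ by $a_1\mapsto a_1+j$. Crossing an even wall in the direction of increasing $a_i$ lowers the degree by one. Hence
$$P(A,(c+1)\theta)=z^{2j-\sum_i\lfloor2a_i\rfloor}q^{2j(c+1)}P(A_0,(c+1)\theta).\tag{5.2}$$
∎

It remains to study the wall of $\beta$, where Lemma 5.1 does not apply. Put $\mathfrak v=\mathfrak n_{A_0}\cap\mathfrak n_{A_1}$ and $\mathfrak p=\mathfrak h+\mathfrak n_{A_0}+\mathfrak n_{A_1}$. Let $x,y$ be the $1$-cochains dual to $e_\beta,e_{-\beta}$, and put $u=xy$.

The relative complex $N_c=C^\bullet(\mathfrak p,\mathfrak h;\mathbb C_{c\beta})$ is the part of $\mathbb C[x,y]\otimes C^\bullet(\mathfrak v)$ with weights $c\beta+n\delta$. We call $n\ge0$ the *depth*. Let $M_c=H^\bullet(N_c)$. Let $Y_c$ and $X_c$ be the parts of $H^\bullet(\mathfrak n_{A_0})$ and $H^\bullet(\mathfrak n_{A_1})$ with these weights. Since $x$ and $y$ are cocycles, there are long exact sequences
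$$\cdots\to M_{c+1}\xrightarrow{y}M_c\to Y_c\to\cdots,\qquad\cdots\to M_c\xrightarrow{x}M_{c+1}\xrightarrow{\pi}X_{c+1}\to\cdots.\tag{5.3}$$

Let $h_\theta=[e_\beta,e_{-\beta}]$, and fix $h_0\in\ker\theta\setminus\mathbb Ch_\theta$. Let $\xi_k$ be dual to $h_0t^k$. Put $\Omega=\Lambda(\xi_1,\xi_2,\dots)$ and $\Omega_c=\Lambda(\xi_1,\dots,\xi_c)$. For $c\ge0$, restriction to $\mathfrak h+\mathbb Ce_\beta+\mathbb Ce_{-\beta}+h_0t\mathbb C[t]$ gives a map
$$\mathrm{res}\colon M_c\to x^c\,\mathbb C[u]\otimes\Omega.$$
Let $\overline{\mathrm{res}}\colon M_c\to\Omega$ be its reduction modulo $u$. We need three lemmas. The first is a reduction in the manner of Duflo–Serganova [DS].

**Lemma 5.4.** *In a fixed depth, $\mathrm{res}$ is bijective for large $c$.*

*Proof.* Only finitely many monomials of $C^\bullet(\mathfrak v)$ have weight in $n\delta+\mathbb Z\beta$. So in depth $n$ and for large $c$, the complex $N_c$ is finite and free over $\mathbb C[u]$, and $N_c/uN_c$ is a weight space of $C^\bullet(\mathfrak n_{A_0})[x^{-1}]$.

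Filter the latter by the number of factors from $\mathfrak v^*$. The leading differential is $x$ times the action of $e_\beta$. On the sum of the root spaces not orthogonal to $\theta$, the operator $\mathrm{ad}\,e_\beta$ is exact, with a homotopy supplied by $e_{-\beta}$. On $(\mathfrak h+\mathbb Ce_\beta+\mathbb Ce_{-\beta})t^k$, its homology is spanned by $h_0t^k$.

By the Künneth formula, restriction is a quasi-isomorphism modulo $u$. The graded Nakayama lemma finishes the proof. ∎

**Lemma 5.5.** *There are classes $\Xi_k\in M_0$ of degree $3$ and depth $k\ge1$ with $\mathrm{res}\,\Xi_k\in\mathbb C^\times u\xi_k$. For $c\ge0$ there is an isomorphism $Y_c\cong X_{c+1}$ that raises the degree by $2$ and the depth by $c+1$, and commutes up to sign with multiplication by every $\Xi_k$.*

*Proof.* All three components of $h_\theta$ are nonzero. So there is an invariant symmetric form $b$ on $\mathfrak g_{\bar0}$ with $b(h_\theta,h_\theta)=0$ and $b(h_\theta,h_0)=1$. The quartic $b([v,v],[v,v])$ on $\mathfrak g_{\bar1}$ vanishes on $\mathfrak g_\theta+\mathfrak g_{-\theta}$. The $\mathrm{SL}(2)^3$-orbit of this plane is dense, since a general $2\times2\times2$ tensor has rank two. Hence the quartic is zero.

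We now use a construction of Chern–Simons type. Extend $b$ bilinearly over $\mathbb C[t^{\pm1}]$. Let $\omega_0+\omega_1$ be the tautological $\mathfrak L$-valued $1$-cochain, split by parity. Put
$$R=\partial\omega_0+\tfrac12[\omega_0,\omega_0]=-\tfrac12[\omega_1,\omega_1],\qquad\nabla=\partial+\mathrm{ad}\,\omega_0.$$
Then $b(R,R)=0$ and $\nabla R=0$. For $D\in\mathcal A$ we also have $\nabla(D\omega_0)=DR$. Therefore
$$\partial\, b(R,D\omega_0)=b(R,DR)=\tfrac12t\partial_t\,b(R,R)=0.$$

Let $\Xi_k^D$ be the coefficient of $t^k$ in $b(R,D\omega_0)$. This cocycle vanishes whenever one argument is an even element killed by $D$, so it is also invariant under such elements. For $h\in\mathfrak h$ we have $\partial\,b(R,h)=b(R,[\omega_0,h])$, so the class $\Xi_k$ of this cocycle relative to $\mathfrak h$ does not depend on $D$. In particular, translations preserve it. Its restriction is a nonzero multiple of $k\,b(h_\theta,h_0)\,u\xi_k$.

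The required isomorphism is the one giving (5.2) for $A=A_1$. It is composed of a translation and the maps of Lemma 5.1. The maps in part (1) are restrictions, so they commute with cup products by classes on $\mathfrak L$. In part (2), take $D$ on the wall. Multiplication by $\Xi_k^D$ is then an $[\mathfrak l,\mathfrak l]$-linear endomorphism of $C^\bullet(\mathfrak v)$, and the isomorphism is natural for such maps. ∎

**Lemma 5.6.** *For $c\ge0$, we have $\overline{\mathrm{res}}(M_c)\subset\Omega_c$.*

*Proof.* The map factors through $Y_c$. Let $w\in Y_c$ have image $f(\xi_1,\xi_2,\dots)$. For $\chi\in\mathfrak h^*$, write $\chi^{(k)}$ for the corresponding functional on $\mathfrak ht^k$.

For $i=1,2$, the roots in the span of $\theta$ and $\varepsilon_i$, together with $\mathfrak h$, give a subalgebra $\mathfrak m_i\cong\mathfrak{sl}(2,1)\oplus\mathbb C$. Let $\chi_i$ be its character with $\chi_i(h_0)=1$. Both $\chi_i$ kill $h_\theta$, so $\chi_2=\chi_1+a\theta$ for some $a$. Here $a\ne0$, because $\chi_i$ is orthogonal to $\theta$ and $\varepsilon_i$.

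The algebra $\widehat{\mathfrak{sl}}(2,1)$ has $h^\vee\ne0$, and $\beta$ is one of its simple roots. By (5.1), its only class with weight in $c\beta+\mathbb Z\delta$ is $x^c$. So on the intersection of $\mathfrak n_{A_0}$ with the loop algebra of $\mathfrak m_i$, the class $w$ equals $x^cf(\chi_i^{(1)},\chi_i^{(2)},\dots)$. The two expressions must agree on the common subalgebra
$$\mathfrak s=\mathfrak ht\mathbb C[t]\ltimes e_\beta\mathbb C[t].$$

The chains of $\mathfrak s$ with $c$ odd factors form the Koszul complex of the $S(\mathfrak ht\mathbb C[t])$-module $S^c(\mathbb C[t])=\mathbb C[p_1,\dots,p_c]$. Here $p_k$ is the power sum, and $ht^k$ acts by $-\theta(h)p_k$. This module is the quotient of the polynomial ring by part of a system of homogeneous coordinates. The linear terms of these coordinates span the common kernel of $\theta^{(1)},\dots,\theta^{(c)}$, so the homology is the exterior algebra on that kernel.

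Consequently
$$f(\chi_1^{(1)},\chi_1^{(2)},\dots)\equiv f(\chi_1^{(1)}+a\theta^{(1)},\chi_1^{(2)}+a\theta^{(2)},\dots)\pmod{\theta^{(1)},\dots,\theta^{(c)}}.$$
The terms linear in the $\theta^{(k)}$ give $\partial f/\partial\xi_k=0$ for $k>c$. ∎

*Proof of Theorem 5.3 (2) and (3).* Record degree $k$ and depth $n$ by $z^kq^{2n}$, and put
$$F_c=\frac{z^c}{1-z^2}\prod_{k=1}^c(1+zq^{2k})\prod_{k>c}(1+z^3q^{2k}).$$
These series satisfy
$$F_c-zF_{c+1}=z^c\Pi_c,\qquad F_{c+1}-zF_c=z^{c+2}q^{2c+2}\Pi_c.\tag{5.4}$$
We claim that for all $c\ge0$:

- (a) $\mathrm{res}$ is injective on $M_c$;
- (b) $M_c$ has Poincaré series $F_c$;
- (c) $\overline{\mathrm{res}}(M_c)=\Omega_c$.

We argue by induction on the depth $n$. Write $\Xi M$ for $\sum_k\Xi_kM$.

First we draw consequences in depths less than $n$. By (a), the maps $x$ and $y$ in (5.3) are injective. So $\pi$ and $M_c\to Y_c$ are surjective, and $Y_c$ has series $z^c\Pi_c$ by (5.4).

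By (c), each monomial $\xi_I\in\Omega_c$ lifts to some $g_I\in M_c$. The products $u^j\Xi_Kg_I$ with $K\subset\{c+1,c+2,\dots\}$ have restrictions with distinct lowest terms in $u$. By (b) they form a basis of $M_c$. Hence the $g_I$ span $Y_c/\Xi Y_c$.

Now work in depth $n$. The claim holds for large $c$ by Lemma 5.4, and we descend from $c+1$ to $c$. By Lemma 5.5, $X_{c+1}$ is determined by $Y_c$ in depth $n-c-1$. So it has series $z^{c+2}q^{2c+2}\Pi_c$ in depth $n$, and
$$\dim X_{c+1}/\Xi X_{c+1}\le\dim\Omega_{c+1}/\Omega_c.\tag{5.5}$$
Since $\pi$ is surjective in smaller depths, $\Xi X_{c+1}=\pi(\Xi M_{c+1})$. Using also (c) for $c+1$ and Lemma 5.6, we obtain
$$X_{c+1}/\Xi X_{c+1}\ \hookleftarrow\ M_{c+1}/(xM_c+\Xi M_{c+1})\ \twoheadrightarrow\ \Omega_{c+1}/\Omega_c.$$
By (5.5), both maps are bijective.

Thus $\pi$ is surjective and $x$ is injective on $M_c$. This gives (a), and (b) follows from (5.4). For (c), lift $f\in\Omega_c$ to $g\in M_{c+1}$. By bijectivity of the right-hand map, $g\in xg'+\Xi M_{c+1}$ for some $g'\in M_c$. Then $\overline{\mathrm{res}}\,g'=f$. This proves the claim.

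It follows that $P(A_0,(c+1)\theta)=(zq)^c\Pi_c$. Together with (5.2), this proves (2).

For (3), Lemma 5.1(2) gives $P(A,0)=0$ whenever $A$ has an even wall. The remaining alcoves are the images of $A_1$ under sign changes and translations. In particular $Y_{-1}=0$, so $y\colon M_0\to M_{-1}$ is bijective. By the claim, $M_0=\mathbb C[u]\otimes\Lambda(\Xi_1,\Xi_2,\dots)$. The second sequence in (5.3) now gives
$$H^\bullet(\mathfrak n_{A_1})^{\mathfrak h}=X_0=M_0/uM_0=\Lambda(\Xi_1,\Xi_2,\dots).\qquad∎$$
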